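# Thermalization and heating of a weakly nonlinear kicked chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Take the infinite symplectic chain $q_n^{t+1}+q_n^{t-1}=q_{n+1}^t+q_{n-1}^t-V'(q_n^t)$, where $V$ is periodic, real analytic and not entire, and may be arbitrarily small. We prove that, modulo one, its law converges to the product Lebesgue measure along a set of times of density one. This holds for every stationary initial field blurred by independent Gaussian noise of any positive variance, and for Gibbs measures of trigonometric interactions at any positive temperature. If the Fourier series of $V$ is not lacunary, the convergence holds along all times and the energy per site grows at least like $t^{1-o(1)}$. The proof follows the high harmonics of the force along light rays.*

**AMS Classification:** 37L60, 82C05, 82C20, 37A60, 60K35.

**Keywords:** approach to equilibrium, Floquet heating, symplectic coupled map lattices, oscillatory integrals.

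## 1.– Introduction and main results.

Let $V:\mathbb R\to\mathbb R$ be real analytic with period one, and put $f=-V'$. We study the evolution of a random configuration $(q_n,p_n)_{n\in\mathbb Z}=(q_n^0,p_n^0)_{n\in\mathbb Z}$ under

$$
p_n^{t+1}=p_n^t+q_{n+1}^t-2q_n^t+q_{n-1}^t+f(q_n^t),\qquad q_n^{t+1}=q_n^t+p_n^{t+1}. \tag{1.1}
$$

This is a chain of unit masses, kicked at integer times by the potential $\sum_n\big(\frac12(q_n-q_{n-1})^2+V(q_n)\big)$. The variables $x_n^t=(q_n^t,p_n^t)\bmod 1$ evolve by a map $\varphi$ of $(\mathbb T^2)^{\mathbb Z}$, where $\mathbb T=\mathbb R/\mathbb Z$. This map preserves the product Lebesgue measure $\lambda$, which is the state of infinite temperature.

The quantity $w_n^t=p_n^t-q_n^t+q_{n-1}^t$ satisfies

$$
w_{n+1}^{t+1}=w_n^t+f(q_n^t). \tag{1.2}
$$

Hence for $V=0$ the field $w$ is only translated, and the chain never forgets its initial law. The problem is whether a small nonlinearity drives the law to $\lambda$, and whether the energy per site

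$$
\mathcal E_n^t=\tfrac12(p_n^t)^2+\tfrac12(q_n^t-q_{n-1}^t)^2
$$

grows without bound.

Write $\mathbf e(r)=\exp(2\pi i r)$, $x_n=x_n^0$, and $\hat f(m)$ for the Fourier coefficients of $f$. Let $\mathbb P$ be the initial law; we use the same letter for its image modulo one. For $m\ge0$ set

$$
\gamma_m=\sup_{n\in\mathbb Z}\ \sup_{\xi\in\mathbb Z^4,\ |\xi|_\infty\ge m}\Big\|\,\mathbb E\big[\mathbf e(\xi\cdot(x_n,x_{n+1}))\,\big|\,x_i,\ i\ne n,n+1\big]\Big\|_\infty,\qquad \Gamma_m=2\sum_{j\ge m}\gamma_j. \tag{1.3}
$$

We call $\mathbb P$ *regular* if $\Gamma_1<\infty$. The smoothness of $\mathbb P$ is compared with that of $f$ through the non-decreasing function

$$
N(t)=\min\big\{N\ge1:\ t\,\Gamma_m\le1\ \text{ and }\ |\hat f(m)|\ge e^{-N}\ \text{ for some } m\ge1\big\}, \tag{1.4}
$$

with $\min\emptyset=\infty$. Our main examples of regular laws are the following.

* **(G)** Any configuration, random or not, plus independent Gaussian noise of variance $\sigma^2>0$ in each coordinate.
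* **(T)** A Gibbs measure on $(\mathbb T^2)^{\mathbb Z}$, at any positive temperature, of a translation invariant finite range interaction given by trigonometric polynomials.

Periodically driven nonlinear lattices are expected to heat up to infinite temperature, however weak the drive. The evidence is numerical and heuristic; see [KK], [RCD] and the survey [HMAD]. Convergence to a stationary state is known for harmonic crystals [DKS], and there is a theory of weakly coupled uniformly hyperbolic maps [PS]. The closest result is that of Kapustin [K], who proves thermalization for classical Floquet systems of algebraic origin, under weaker smoothness assumptions on the initial state than ours.

The chain (1.1) is self-dual under the exchange of space and time. Classical models of this kind were introduced in [GO], and their correlations *at equilibrium* were computed in [FG] and [CDKP]. For the quantum analogues, relaxation is known for a special family of solvable initial states [PBCP].

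Here we prove both thermalization and heating for (1.1). As far as we know, neither had been proved for a deterministic, translation invariant, analytic symplectic lattice arbitrarily close to an integrable one. A function is *local* if it depends on finitely many sites.

**Theorem 1.5.** *Let $\mathbb P$ be regular.*

*(a) There is $c>0$ such that, for every smooth local function $\Phi$, all $t\ge1$ and all $N\ge N(t)$,*

$$
\Big|\mathbb E\,\Phi(x^t)-\int\Phi\,d\lambda\Big|\le C_\Phi\big(e^{-N}+t^{-c/N}\big).
$$

*In particular, $\mathbb P\circ\varphi^{-t}\to\lambda$ weakly if $N(t)=o(\log t)$.*

*(b) If $\mathbb P$ is translation invariant and $\liminf N(t)/\log t=0$, then for every continuous $\Phi$*

$$
\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\Big|\mathbb E\,\Phi(x^t)-\int\Phi\,d\lambda\Big|=0 .
$$

**Theorem 1.6.** *Let $\mathbb P$ be regular with $\sup_n\mathbb E\,\mathcal E_n^0<\infty$, and let $0<\eta<1$. There are $c,C>0$ such that, for all $n\in\mathbb Z$, $t\ge1$ and $N\ge N(t)$,*

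$$
\mathbb P\{\mathcal E_n^t\le t^{1-\eta}\}\le C\big(e^{-N}+t^{-c/N}\big).
$$

*In particular, this probability tends to zero if $N(t)=o(\log t)$.*

Multiplying $V$ by a nonzero constant changes $N(t)$ by a bounded amount. So the strength of the nonlinearity plays no role in these conditions.

**Corollary 1.7.** *Let $\mathbb P$ be of type (G) or (T). Suppose that $V$ is not entire, so that $|\hat f(m_i)|\ge e^{-Bm_i}$ for some $B\ge1$ and some sequence $1\le m_1<m_2<\cdots$.*

*(a) If $\mathbb P$ is translation invariant, then $\mathbb P\circ\varphi^{-t}\to\lambda$ along a set of times of density one.*

*(b) If the ratios $m_{i+1}/m_i$ are bounded, then $N(t)=o(\log t)$, and hence $\mathbb P\circ\varphi^{-t}\to\lambda$. For type (G), the bounds of Theorems 1.5(a) and 1.6 are $O(e^{-c\sqrt{\log t}})$.*

Part (b) applies, for instance, to $V(q)=\varepsilon\log(1-2a\cos2\pi q+a^2)$ with $\varepsilon\ne0$ and $0<a<1$, where $|\hat f(m)|=2\pi|\varepsilon|a^m$ for $m\ge1$.

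If an integer linear term is added to the force, one gets perturbed coupled cat maps of the type considered in [GO] and [FG]. This case is easier, and needs no comparison between $\mathbb P$ and $f$.

**Theorem 1.8.** *Replace $f(q)$ in (1.1) by $\kappa q+f(q)$, with $\kappa\in\mathbb Z\setminus\{0\}$. Then $\mathbb P\circ\varphi^{-t}\to\lambda$ for every real analytic periodic $V$ and every regular $\mathbb P$.*

The proofs use the fact that the coupling constant in (1.1) equals one. They also leave open the case where $\kappa=0$ and $V$ is a pure cosine, since for $\kappa=0$ we need harmonics of $V$ that are almost absent from $\mathbb P$.

The argument has a probabilistic part and an analytic part. First, high multiples of the positions met along a light ray are almost independent and uniform, so the corresponding harmonics of the force accumulate like a random walk. Second, an analytic function with one large harmonic and controlled complex growth oscillates on most of the circle.

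## 2.– Dynamics along the light rays.

From now on $\mathbb P$ is regular. The letters $c,C$ denote positive constants that may change from line to line. Unless otherwise stated, they depend only on $f$ and $\Gamma_1$.

Put $q_n^{-1}=q_n-p_n$. Then (1.1) reads

$$
q_n^{t+1}+q_n^{t-1}=q_{n+1}^t+q_{n-1}^t+f(q_n^t),\qquad t\ge0, \tag{2.1}
$$

and $w_n^t=q_{n-1}^t-q_n^{t-1}$. The *ray* $k$ is the set of points $(n,t)$ with $n-t=k$. The positions along it are $u_k(t)=q_{k+t}^t$. Summing (1.2) along the ray gives

$$
u_{k-1}(t)-u_{k+1}(t-1)=w_{k+t}^t=q_{k-1}-q_k+p_k+\sum_{v=0}^{t-1}f(u_k(v)). \tag{2.2}
$$

Define $\alpha_k(t)=u_k(t)-q_k\bmod 1$, so that $\alpha_k(0)=0$.

**Lemma 2.3.** *For $t\ge1$, the variable $\alpha_k(t)-q_{k+2t}\bmod1$ is a function of $x_{k+1},\dots,x_{k+2t-1}$.*

**Proof.** By (2.2) with $k+1$ in place of $k$,

$$
\alpha_k(t)=p_{k+1}-q_{k+1}+u_{k+2}(t-1)+\sum_{v=0}^{t-1}f(u_{k+1}(v))\pmod 1 .
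$$

For $t=1$ this is the claim. For $t\ge2$ we use induction on $t$, for all $k$ at once. Modulo one, $u_{k+2}(t-1)-q_{k+2t}$ is a function of $x_{k+2},\dots,x_{k+2t-1}$. For $v<t$, $u_{k+1}(v)$ is modulo one a function of $x_{k+1},\dots,x_{k+2t-1}$. Since $f$ is periodic, the claim follows. $\square$

In particular, $\alpha_k(t)$ is measurable with respect to $\mathcal F_k=\sigma(x_n:n>k)$. For $0\le s<t$ we introduce the $\mathcal F_k$-measurable random function

$$
S_{k,s,t}(r)=\sum_{v=s}^{t-1}f(r+\alpha_k(v))=\sum_{j\in\mathbb Z}\hat f(j)\,A_j\,\mathbf e(jr),\qquad A_j=\sum_{v=s}^{t-1}\mathbf e(j\alpha_k(v)). \tag{2.4}
$$

The sum in (2.2) is $S_{k,0,t}(q_k)$. In the next two lemmas $k,s,t$ are fixed and $\tau=t-s$.

**Lemma 2.5.** *Let $m\ge1$ satisfy $\tau\Gamma_m\le1$. Then*

*(a) $\mathbb E|A_j|^2\le2\tau$ for $|j|\ge m$;*

*(b) $\mathbb P\{|A_m|\le a\}\le C(a+1)\tau^{-1/2}$ for $a\ge0$.*

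**Proof.** Let $\mathcal G_v=\sigma(x_n:n<k+2v)$. By Lemma 2.3, for $v\ge1$ the variables $\alpha_k(0),\dots,\alpha_k(v-1)$ and $\alpha_k(v)-q_{k+2v}\bmod 1$ are $\mathcal G_v$-measurable. So (1.3) gives

$$
\big|\mathbb E[\mathbf e(j\alpha_k(v))\mid\mathcal G_v]\big|\le\gamma_{|j|},\qquad v\ge1,\ j\in\mathbb Z. \tag{2.6}
$$

Expanding the square, we obtain $\mathbb E|A_j|^2\le\tau+\tau^2\gamma_{|j|}$. This is at most $2\tau$ when $|j|\ge m$, which proves (a).

For (b) we may assume $\tau\ge2$. By (2.6), the conditional law of $m\alpha_k(v)$ given $\mathcal G_v$ has a density on $\mathbb T$ bounded by

$$
1+\sum_{j\neq0}\gamma_{|j|m}\le1+\Gamma_m .
$$

Conditioning successively, the vector $(m\alpha_k(v):s<v<t)$ has a density bounded by $(1+\Gamma_m)^{\tau}\le3$. Therefore, with $U_1,U_2,\dots$ independent and uniform on $\mathbb T$,

$$
\mathbb P\{|A_m|\le a\}\le3\,\mathbb P\Big\{\Big|\sum_{v=1}^{\tau-1}\cos2\pi U_v\Big|\le a+1\Big\}.
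$$

By the Berry–Esseen theorem, the right side is at most $C(a+1)\tau^{-1/2}$. $\square$

Since $f$ is analytic, we can fix $b>0$ such that $|\hat f(j)|\le Ce^{-b|j|}$. Let $\Sigma$ be the strip $|\operatorname{Im}z|<y$, where $y=b/4\pi$.

**Lemma 2.7.** *Let $h$ be either $S_{k,s,t}$ or $S''_{k,s,t}$, let $H=\max_{\mathbb R}|h|$, and let $N(\tau)\le N<\infty$. Outside an event of $\mathcal F_k$ of probability at most $C(e^{-N}+\tau^{-1/2})$, we have*

$$
H\ge e^{-2N}\sqrt\tau\qquad\text{and}\qquad\sup_\Sigma|h|\le e^{CN}H .
$$

**Proof.** Choose $m\ge1$ with $\tau\Gamma_m\le1$ and $|\hat f(m)|\ge e^{-N}$. The second inequality forces $e^{bm}\le Ce^N$. Put

$$
Y=\sum_{|j|\ge m}(2\pi j)^2\,|\hat f(j)|\,e^{b|j|/2}\,|A_j| .
$$

Lemma 2.5(a) gives $\mathbb EY\le C\sqrt\tau$. By Markov's inequality and Lemma 2.5(b), the inequalities

$$
Y\le e^N\sqrt\tau,\qquad|A_m|\ge e^{-N}\sqrt\tau
$$

hold outside an event of $\mathcal F_k$ of the stated probability. When they hold,

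$$
H\ge|\hat h(m)|\ge|\hat f(m)|\,|A_m|\ge e^{-2N}\sqrt\tau .
$$

On $\Sigma$ we have $|\mathbf e(jz)|\le e^{b|j|/2}$. We use $|\hat h(j)|\le H$ for $|j|<m$, and bound the remaining harmonics by $Y$. This gives

$$
\sup_\Sigma|h|\le2m\,e^{bm/2}H+Y\le(Ce^N+e^{3N})H\le e^{CN}H,
$$

because $N\ge1$. $\square$

## 3.– An oscillation lemma.

This section is deterministic. Part (a) below is a version of Cartan's lower bound for analytic functions (see [Le]). We prove it because we also need to count intervals.

**Lemma 3.1.** *Let $h$ be holomorphic in $\Sigma$, periodic with period one, and real on $\mathbb R$. Suppose that $H=\max_{\mathbb R}|h|>0$ and $\sup_\Sigma|h|\le e^KH$, with $K\ge1$. Then the following hold, with constants depending only on $y$.*

*(a) For every $\delta>0$ there are an interval $J$ of length one and a union $I\subset J$ of at most $CK$ disjoint intervals, such that $|h|\ge\delta H$ on $I$ and $|J\setminus I|\le C\delta^{c/K}$.*

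*(b) If $h=S''$ for a real function $S$ of period one, then for all integers $j\ne0$ and $m$*

$$
\Big|\int_0^1\mathbf e(jS(r)-mr)\,dr\Big|\le CH^{-c/K}.
$$

**Proof.** (a) After a translation we may assume $|h(0)|=H$. Take $J=[-\frac12,\frac12]$. The map

$$
\psi(z)=\frac{2y}{\pi}\log\frac{1+z}{1-z}
$$

sends the unit disc onto $\Sigma$, and sends $[-\rho,\rho]$ onto $J$ for some $\rho<1$. The function $g=(h\circ\psi)/H$ satisfies $|g(0)|=1$ and $|g|\le e^K$.

Let $\rho_1=(1+\rho)/2$, and let $z_1,\dots,z_d$ be the zeros of $g$ in $|z|\le\rho_1$, counted with multiplicity. Jensen's formula gives $d\log(1/\rho_1)\le K$. Thus $d\le C_0K$ for a constant $C_0\ge1$.

Write $g=Qg_1$ with $Q(z)=\prod_i(z-z_i)$. Then $|g_1(0)|\ge1$, and the maximum principle gives

$$
|g_1|\le e^K(1-\rho_1)^{-d}\le e^{C_1K}.
$$

So $C_1K-\log|g_1|$ is harmonic and non-negative in $|z|<\rho_1$, and is at most $C_1K$ at the origin. By Harnack's inequality, $|g_1|\ge e^{-C_2K}$ on $[-\rho,\rho]$.

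Let $I$ be the image under $\psi$ of the set

$$
I_0=\{z\in[-\rho,\rho]:|Q(z)|\ge\delta e^{C_2K}\}.
$$

On $I$ we have $|h|\ge\delta H$. On the real line $|Q|^2$ is a polynomial of degree $2d$, so $I$ has at most $2d+1$ components.

Put $\theta=1/(2C_0K)$. The weighted inequality between arithmetic and geometric means gives

$$
|Q(z)|^{-\theta}\le1+\frac1{C_0K}\sum_{i=1}^d|z-z_i|^{-1/2}.
$$

Each $|z-z_i|^{-1/2}$ has integral at most $4$ over $[-1,1]$, so $\int_{-1}^1|Q|^{-\theta}\le6$. By Markov's inequality,

$$
|[-\rho,\rho]\setminus I_0|\le6(\delta e^{C_2K})^\theta\le C\delta^\theta .
$$

Since $\psi$ is Lipschitz on $[-\rho,\rho]$, (a) follows.

(b) If $\log H\le K$, then $H^{-c/K}\ge e^{-c}$ and the bound is trivial. Otherwise we apply (a) with $\delta=H^{-1/2}$. The integrand is periodic, so we may integrate over $J$.

Van der Corput's lemma [S, Ch. VIII] states that $|\int e^{i\phi}|\le C\Lambda^{-1/2}$ over any interval on which $\phi$ is real and smooth with $|\phi''|\ge\Lambda$. On each component of $I$ we have $|jS''|\ge H^{1/2}$. So the integral is bounded by

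$$
CH^{-c/(2K)}+CKH^{-1/4}.
$$

As $1\le K<\log H$, the last term is at most $CH^{-1/(8K)}$. $\square$

## 4.– Convergence to equilibrium.

We reduce expectations of local functions to the random oscillatory integrals

$$
\beta_{k,s,t}(j,m)=\int_0^1\mathbf e\big(jS_{k,s,t}(r)-mr\big)\,dr .
$$

The idea of controlling one coordinate of a triangular system by oscillation in the next one goes back to Furstenberg's work on skew products [Fu].

**Lemma 4.1.** *(a) For $j\neq0$, $\tau=t-s\ge1$ and $N\ge N(\tau)$,*

$$
\mathbb E|\beta_{k,s,t}(j,m)|\le C\big(e^{-N}+\tau^{-c/N}\big).
$$

*(b) Let $D$ be a finite set of points $(n,v)$ with $v\ge0$, each carrying a nonzero integer $\xi_{n,v}$. Suppose that $n-v$ attains its minimum over $D$ at a single point $(k-1+t,t)$, with $t\ge1$. Let $j$ be the integer carried by this point, and let $\ell$ be the sum of the integers carried by the ray $k$. Then*

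$$
\Big|\mathbb E\,\mathbf e\Big(\sum_{D}\xi_{n,v}\,q_n^v\Big)\Big|\le\sum_{m\in\mathbb Z}\gamma_{|m+\ell-j|}\ \mathbb E|\beta_{k,0,t}(j,m)| .
$$

A horizontal window has two points on a typical ray, so part (b) does not apply to it directly. We first give the change of coordinates that removes this difficulty. For $L\ge1$ and $t\ge L+2$, define the wedge

$$
W_t=\big\{(n,\,t-L+|n|),\ (n,\,t-L+|n|-1)\ :\ |n|\le L\big\}.
$$

**Lemma 4.2.** *(a) There is a diffeomorphism $\Psi$ of $\mathbb T^{4L+2}$, preserving Lebesgue measure and independent of $t$, such that*

$$
(x_n^t:|n|\le L)=\Psi\big(q_n^v\bmod1:(n,v)\in W_t\big).
$$

*(b) On every non-empty $D\subset W_t$, either $n-v$ has a unique minimizer or $n+v$ has a unique maximizer.*

**Proof.** (a) Consider integer profiles $(v_n:|n|\le L)$ with $v_n\le t$, $v_{\pm L}=t$ and $|v_{n+1}-v_n|\le1$. To a profile attach the coordinates $(q_n^{v_n-1},q_n^{v_n})_{|n|\le L}$ modulo one. The wedge corresponds to $v_n=t-L+|n|$.

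If the profile is not constant, let $n$ be the leftmost site where it takes its least value $v$. Then $|n|<L$ and $v_{n\pm1}\in\{v,v+1\}$, so $q_{n\pm1}^v$ are among the coordinates. By (2.1), replacing $q_n^{v-1}$ by $q_n^{v+1}$ changes the sign of one coordinate and adds to it a smooth function of the others. This is a measure preserving diffeomorphism, and it raises $v_n$ by one.

After finitely many such steps the profile is constant. We finish with the linear change $p_n^t=q_n^t-q_n^{t-1}$.

(b) At a site $n<0$, the two points of $W_t$ have $n-v$ equal to $L-t+2n$ and $L-t+2n+1$. These values are all distinct and smaller than $L-t$. At a site $n\ge0$ the two values are $L-t$ and $L-t+1$. Hence the minimizer is unique if $D$ contains a point with $n<0$, and also if all its points have $n=0$. In the remaining case $D$ contains a point with $n>0$, and by symmetry $n+v$ has a unique maximizer. $\square$

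**Proof of Lemma 4.1.** (a) Outside the exceptional event of Lemma 2.7, Lemma 3.1(b) applies to $S_{k,s,t}$ with $K=CN$ and $H\ge e^{-2N}\sqrt\tau$. It gives

$$
|\beta_{k,s,t}(j,m)|\le C\big(e^{-2N}\sqrt\tau\big)^{-c/(CN)}\le C'\tau^{-c'/N}.
$$

On the exceptional event we use $|\beta_{k,s,t}(j,m)|\le1$, together with $\tau^{-1/2}\le\tau^{-1/(2N)}$.

(b) By Lemma 2.3, the positions on rays of index larger than $k$ are $\mathcal F_k$-measurable modulo one. Those on the ray $k$ equal $q_k$ plus an $\mathcal F_k$-measurable variable. For the single point on the ray $k-1$ we use (2.2). Thus

$$
\sum_D\xi_{n,v}\,q_n^v=jq_{k-1}+jp_k+(\ell-j)q_k+jS_{k,0,t}(q_k)+\Theta\pmod1,
$$

where $\Theta$ is $\mathcal F_k$-measurable. Now expand

$$
\mathbf e(jS_{k,0,t}(q_k))=\sum_m\beta_{k,0,t}(j,m)\,\mathbf e(mq_k).
$$

The coefficients are $\mathcal F_k$-measurable. For fixed $j$ and $t$ they are $O(m^{-2})$, uniformly in the configuration. So we may take the conditional expectation given $\mathcal F_k$ term by term. By (1.3) at the sites $k-1$ and $k$,

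$$
\big|\mathbb E\big[\mathbf e(jq_{k-1}+jp_k+(m+\ell-j)q_k)\mid\mathcal F_k\big]\big|\le\gamma_{|m+\ell-j|},
$$

and the claim follows. $\square$

**Proof of Theorem 1.5.** (a) Let $\Phi$ be a smooth function of the sites $|n|\le L$. By enlarging $C_\Phi$ we may assume $t\ge2L+4$. All times in $W_t$ then lie in $[t/2,t]$.

The Fourier series of $\Phi\circ\Psi$ converges absolutely, and its constant term is $\int\Phi\,d\lambda$. So it suffices to bound, uniformly, the expectation of a non-trivial character of the positions in $W_t$. Let $D$ be the support of such a character.

The reflection $n\mapsto-n$ commutes with (1.1) and does not change the numbers $\gamma_m$. By Lemma 4.2(b) we may therefore assume that $n-v$ has a unique minimizer on $D$. Let $t'$ be its time. Since $N\ge N(t)\ge N(t')$ and $t'\ge t/2$, Lemma 4.1 bounds the expectation by

$$
(1+\Gamma_1)\,C\big(e^{-N}+(t')^{-c/N}\big)\le C'\big(e^{-N}+t^{-c/N}\big).
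$$

This proves the estimate. If $N(t)=o(\log t)$, the bound tends to zero with the choice $N=\max\{N(t),\sqrt{\log t}\}$. Weak convergence follows because smooth local functions are dense in the continuous functions.

(b) By translation invariance, $B_t(j,m)=\mathbb E|\beta_{k,0,t}(j,m)|$ does not depend on $k$. We claim that for $j\ne0$ and every $m$

$$
\lim_{T\to\infty}\frac1T\sum_{t=1}^TB_t(j,m)=0. \tag{4.3}
$$

Consider the unit vectors $g_t=\mathbf e(jS_{0,0,t})$ of $L^2(\mathbb T)$. For $s<t$ we have $\langle g_t,g_s\rangle=\beta_{0,s,t}(j,0)$. Let $\Delta$ be a block of $M$ consecutive positive times. For suitable complex numbers $\zeta_t$ of modulus one, the Cauchy–Schwarz inequality gives

$$
\frac1M\sum_{t\in\Delta}|\beta_{0,0,t}(j,m)|\le\Big\|\frac1M\sum_{t\in\Delta}\zeta_tg_t\Big\|_2\le\Big(\frac1{M^2}\sum_{s,t\in\Delta}|\langle g_t,g_s\rangle|\Big)^{1/2}.
$$

The pairs with $|t-s|<\sqrt M$ form a fraction at most $3M^{-1/2}$ of all pairs. To the others we apply Lemma 4.1(a), with $N=\max\{N(M),\sqrt{\log M}\}$. Taking expectations and using Jensen's inequality,

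$$
\frac1M\sum_{t\in\Delta}B_t(j,m)\le C\big(M^{-1/2}+e^{-N}+M^{-c/(2N)}\big)^{1/2}.
$$

The right side does not depend on $\Delta$. By hypothesis it tends to zero along a sequence of values of $M$. Cutting $[1,T]$ into blocks proves (4.3).

Now fix a non-trivial character of $\mathbb T^{4L+2}$ and evaluate it on $W_t$. After a reflection if necessary, Lemma 4.1(b) bounds its expectation by

$$
\sum_m\gamma_{|m+\ell-j|}\,B_{t-a}(j,m),
$$

where $j\neq0$, $\ell$ and $a$ do not depend on $t$. By (4.3) and dominated convergence, the Cesàro mean of this bound tends to zero. Finally, if $\Phi$ is continuous and local, then $\Phi\circ\Psi$ is a uniform limit of trigonometric polynomials, and such $\Phi$ are dense in the continuous functions. This proves (b). $\square$

**Proof of Theorem 1.6.** Put $k=n-t$ and $a=t^{(1-\eta)/2}$. At every site and time we have $w^2\le4\mathcal E$. Moreover, (2.2) gives $w_n^t=w_k^0+S_{k,0,t}(q_k)$. Hence

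$$
\mathbb P\{\mathcal E_n^t\le a^2\}\le\mathbb P\{|w_k^0|>a\}+\mathbb P\{|S_{k,0,t}(q_k)|\le3a\}.
$$

The first term is at most $4t^{-(1-\eta)}\sup_i\mathbb E\,\mathcal E_i^0$.

For the second term, apply Lemma 2.7 to $h=S_{k,0,t}$. Outside the exceptional event we use Lemma 3.1(a) with $K=CN$ and $\delta=4e^{2N}t^{-\eta/2}$, so that $\delta H\ge4a$. It shows that the set $\{r\in\mathbb T:|h(r)|\le3a\}$ has measure at most

$$
C\delta^{c/K}\le C't^{-c'\eta/N}.
$$

This set is determined by $\mathcal F_k$. By (1.3), the conditional density of $q_k\bmod1$ given $\mathcal F_k$ is at most $1+\Gamma_1$. So the second term is at most

$$
C\big(e^{-N}+t^{-1/2}+t^{-c'\eta/N}\big).
$$

Since $N\ge1$, the theorem follows. $\square$

**Proof of Corollary 1.7.** For type (G), condition on the underlying configuration and on the noise at the other sites. This gives $\gamma_m\le\exp(-2\pi^2\sigma^2m^2)$.

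For type (T), the conditional density of two adjacent sites is $Z^{-1}e^{-U}$, where $U$ is a trigonometric polynomial with uniformly bounded degree and coefficients. This density is entire, and uniformly bounded on every strip. We shift the contour of integration in a coordinate where $|\xi|_\infty$ is attained.

In both cases we get $\Gamma_m=O(e^{-Rm})$ for every $R>0$.

(a) Fix $R$ and put $t_i=\lfloor e^{Rm_i}\rfloor$. For large $i$ we have $t_i\Gamma_{m_i}\le1$, so $N(t_i)\le Bm_i$. Thus $\liminf N(t)/\log t\le B/R$ for every $R$, and Theorem 1.5(b) applies. A diagonal argument over a countable dense family of functions gives a single set of times of density one.

(b) Let $m(t)$ be the least $m\ge1$ with $t\Gamma_m\le1$. Then $m(t)=o(\log t)$, and $m(t)=O(\sqrt{\log t})$ for type (G). The first $m_i\ge m(t)$ is $O(m(t))$, so $N(t)=O(m(t))$. For type (G), take $N$ to be a large constant multiple of $\sqrt{\log t}$. $\square$

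**Proof of Theorem 1.8.** The map $q\mapsto\kappa q+f(q)$ is well defined on $\mathbb T$, so Lemmas 2.3 and 4.2 keep their proofs. We still define $S_{k,0,t}$ by (2.4), using only the periodic part $f$.

In the proof of Lemma 4.1(b), the phase acquires the term $j\kappa tq_k$ and an $\mathcal F_k$-measurable term. So that lemma holds with $\beta_{k,0,t}(j,m-j\kappa t)$ in place of $\beta_{k,0,t}(j,m)$. By Lemma 4.2 and dominated convergence, it is enough to show that this coefficient tends to zero for fixed $j\ne0$ and $m$, uniformly in $k$ and in the configuration. Below, the constants may depend on $j$, $m$ and $\kappa$.

The coefficient is $\int_0^1\mathbf e(\phi(r))\,dr$, where

$$
\phi(r)=jS_{k,0,t}(r)+(j\kappa t-m)r .
$$

The periodic function $h=\phi'$ has mean $j\kappa t-m$, so $\max_{\mathbb R}|h|\ge t/2$ for large $t$. Also $|h|+|h'|\le Ct$ on $\Sigma$. Apply Lemma 3.1(a) with a constant $K$ and $\delta=t^{-1/4}$. It gives a bounded number of intervals on which $|\phi'|\ge t^{3/4}/2$, and the rest of the period has measure $O(t^{-c})$. On each of these intervals, integration by parts bounds the integral by

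$$
C\big(t^{-3/4}+t\cdot t^{-3/2}\big).
$$

Hence the coefficient tends to zero. $\square$
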